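\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\QL}{\mathbf{QL}}
\newcommand{\QLW}{\mathbf{QLW}}
\newcommand{\QPNN}{\mathbf{QPN}^{\neg}}
\newcommand{\QMPNN}{\mathbf{QMPN}^{\neg}}
\newcommand{\parr}{\mathbin{\wp}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\prop}[2]{\par\vspace{2ex}\noindent{\sc #1.} {\it #2}\par\vspace{2ex}}
\newcommand{\dkz}{\noindent{\sc Proof. }}
\newcommand{\kraj}{\hfill$\dashv$\par\vspace{2ex}}

\begin{document}

\title{Coherence in Linear Predicate Logic with Additives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Equality of arrows is determined for categories of classical
multiplicative-additive linear predicate logic, with arbitrary function
symbols and with mix present or absent, for all types free of
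propositional constants. For a class of types called plain, which
properly includes the multiplicative types and the propositional types,
two arrows are equal exactly when they have the same set of
Kelly-Mac Lane graphs. This extends the coherence theorem of Do\v sen
and Petri\'c for the multiplicative fragment. For the remaining types a
decidable criterion is obtained by adding witnesses to the graphs. There
the graphs alone do not suffice: already with only additive connectives
and quantifiers, equality of cut-free derivations that have the same
graphs is PSPACE-complete.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Our aim is to find out what becomes of coherence in linear predicate
logic when the additive connectives are admitted. Do\v sen and Petri\'c
proved in \cite{DP09} that two arrows of the same type in their category
$\QPNN$ are equal iff they have the same Kelly-Mac Lane graph (see
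\cite{KML71}), and likewise for the category $\QMPNN$, which has mix.
These categories cover multiplicative first-order linear logic without
propositional constants and without function symbols. The additives are
set aside in \cite{DP09} as a difficult problem for later work.

We consider a category $\QL$ that has the multiplicative and additive
connectives, the four propositional constants, the quantifiers and any
function symbols. It may be taken with or without mix. Like $\QPNN$, it
ignores the choice of a witness that leaves no trace in the type. With
additives, the \emph{graph} $Gf$ of an arrow $f$ is a set of
Kelly-Mac Lane graphs. If the witnesses of the existential quantifiers
are recorded too, we obtain a \emph{witnessed graph} $Wf$. For $f$ and
$g$ of the same constant-free type, we prove the following.
\begin{itemize}
\item[(1)] If the type is \emph{plain}, then $f=g$ iff $Gf=Gg$
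(Section 2.3). Plain types include all the multiplicative types, all the
types without $\exists$, and all the types in which no $\&$ lies in the
scope of $\otimes$ or $\exists$ (types are read as one-sided sequents).
\item[(2)] For an arbitrary type, $f=g$ iff $Wf$ and $Wg$ are joined by
a chain of changes of witnesses, and this is decidable (Section 2.2).
\item[(3)] Plainness cannot be dropped from (1): two existential
quantifiers and two occurrences of $\&$ give a counterexample. For
additive types, equality of cut-free derivations is PSPACE-complete,
even when their graphs are known to coincide (Section~3).
\end{itemize}
The categories $\QPNN$ and $\QMPNN$ are equivalent to full subcategories
of $\QL$ on which all types are plain (Section 2.4). So (1) extends the
theorem of \cite{DP09}, while (3) shows that, unless
$\mathrm{P}=\mathrm{PSPACE}$, no efficiently computed and compared
invariant can do for all types what graphs do in (1). Since $\QL$ has
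the constants, we also obtain an embedding of $\QPNN$ into a
star-autonomous category with quantifiers, of the kind asked for at the
end of \cite{DP09}.

The closest later results are formulated in terms of proof nets. Hughes
showed in \cite{H18} that in the multiplicative fragment with function
symbols the axiom links identify cut-free derivations up to permutation
of rules and \emph{re-witnessing}. For propositional
multiplicative-additive logic, sets of linkings were introduced in
\cite{HG05}, and van Glabbeek and Hughes showed in \cite{GH16} that they
identify derivations up to permutation of rules. Statement (1) covers
both of these fragments. For the purely additive first-order fragment,
Heijltjes, Hughes and Stra\ss burger gave in \cite{HHS19} witness nets,
which are canonical for permutation of rules, and unification nets,
which keep only the links. It follows from (3) that keeping only the
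links identifies strictly more than permutation and re-witnessing do.
Acclavio and Manara gave in \cite{AM26} nets with explicit witnesses,
canonical for permutation of rules in cut-free derivations, for an
extension of first-order multiplicative-additive logic without function
symbols. As for complexity, equality of proofs is Logspace-complete in
the propositional multiplicative-additive case without constants
\cite{B17}, and PSPACE-complete in the multiplicative case with
constants \cite{HH16}. The hardness in (3) needs no constants. We know
of no earlier result that gives (1), (2) or (3).

In the first part of the paper we prove coherence with respect to
witnessed graphs for an auxiliary category $\QLW$, in which witnesses
always matter. For cut-free derivations this is close to the canonicity
results of \cite{HHS19} and \cite{AM26}, and we do not regard it as the
main novelty. We prove it because we need it with cut and function
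symbols, and because its lemmata are used again. The route through cut
elimination and invertibility lemmata is that of \cite{DP04} and
\cite{DP09}. The second part contains (1) and (2), and the third part
contains (3). Some open questions are collected at the end.

\section{Coherence of $\QLW$}

\subsection{The language}

\emph{Terms} are built from infinitely many variables with a fixed,
possibly empty, set of function symbols. A \emph{literal} is $P\bb t$ or
$\neg P\bb t$, for a predicate letter $P$ and a sequence of terms
$\bb t$. \emph{Formulae} are built from literals with the
\emph{positive} symbols $\otimes$, $\oplus$, $1$, $0$, $\exists_x$ and
their respective duals, the \emph{negative} symbols $\parr$, $\&$,
$\bot$, $\top$, $\forall_x$. The connectives $\otimes$ and $\parr$ are
multiplicative (they are $\wedge$ and $\vee$ in \cite{DP09}), and
$\oplus$ and $\&$ are additive. Negation is extended to all formulae by
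the De Morgan laws, so that $\neg\neg A$ is $A$. Formulae that differ
only in the names of bound variables are identified, and $A^x_t$ is the
result of substituting $t$ for $x$ in $A$.

A \emph{fragment} is obtained by leaving out some dual pairs of
connectives or constants. We fix a fragment, and we also fix whether mix
is present. Sections 1.2--2.3 hold for every such choice.

A \emph{type} is a finite unordered family of formulae, read as a
one-sided sequent. It is \emph{constant-free} when $1$, $\bot$, $0$ and
$\top$ do not occur in it. We view a type as a forest. Its \emph{nodes}
are the occurrences of literals, which are its \emph{leaves}, and of
positive and negative symbols. A \emph{resolution} is the set of nodes
that remain when one of the two components of every additive node is
deleted.

A $\&$ node is \emph{guarded} when it lies in the scope of a $\otimes$
node or an $\exists$ node. A constant-free type is \emph{plain} when no
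resolution of it contains both a guarded $\&$ node and two $\exists$
nodes neither of which is in the scope of the other.

\subsection{The categories $\QLW$ and $\QL$}

We write $f\!:\Gamma$ when the \emph{arrow term} $f$ is of type
$\Gamma$. The primitive arrow terms are the identities
$\id_A\!:\neg A,A$ (with $\id_{\neg A}$ the same as $\id_A$) and the
\emph{injections}. An injection $j$ of a formula $H$ with a positive
main symbol is of type $\neg\Delta_j,H$, where every member of
$\Delta_j$ is negated:
\begin{center}
\begin{tabular}{c|l|l}
$H$ & injections of $H$ & $\Delta_j$\\ \hline
$A\otimes B$ & one & $A,B$\\
$1$ & one & empty\\
$A_1\oplus A_2$ & $j_1$ and $j_2$ & $A_i$, for $j_i$\\
$0$ & none & \\
$\exists_xA$ & $j_t$, for every term $t$ & $A^x_t$, for $j_t$
\end{tabular}
\end{center}
The operations on arrow terms are the following.
\begin{itemize}
\item[] \emph{Cut.} From $f\!:\Gamma,A$ and $g\!:\neg A,\Delta$ we form
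$f\cdot g\!:\Gamma,\Delta$. The two members at which the cut is made are
part of the arrow term, though we do not display them.
\item[] \emph{Mix}, if present. From $f\!:\Gamma$ and $g\!:\Delta$ we
form $f\mid g\!:\Gamma,\Delta$.
\item[] \emph{Negative rules.} If $H$ is not existential, then from
arrow terms $f_j\!:\Gamma,\neg\Delta_j$, one for each injection $j$ of
$H$, we form $\la f_j\ra\!:\Gamma,\neg H$. If $H$ is $\exists_xA$, then
from $f\!:\Gamma,\neg A$, with $x$ not free in $\Gamma$, we form
$\la f\ra_x\!:\Gamma,\neg H$.
\end{itemize}
The \emph{eigenvariable} $x$ is bound in $\la f\ra_x$ and may be
renamed. We write $f^x_t$ for the result of substituting $t$ for $x$ in
all the formulae and injections of $f$. To have a uniform notation, we
write $\la f\ra_x$ also as $\la f_j\ra$, where $f_{j_t}$ is $f^x_t$.

Equality in $\QLW$ is the least congruence on arrow terms that contains
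the well-typed instances of the following equations:
\begin{center}
\begin{tabular}{ll}
(\emph{cat}) & $f\cdot\id=f$, \quad $f\cdot g=g\cdot f$, \quad
$(f\cdot g)\cdot h=f\cdot(g\cdot h)$,\\[.7ex]
(\emph{mix}) & $f\mid g=g\mid f$, \quad
$(f\mid g)\mid h=f\mid(g\mid h)$, \quad
$(f\mid g)\cdot h=f\mid(g\cdot h)$,\\[.7ex]
($\beta$) & $\la f_j\ra\cdot k=f_k$, for $k$ an injection of $H$,\\[.7ex]
($\eta$) & $\la f\cdot j\ra=f$, for $f\!:\Gamma,\neg H$.
\end{tabular}
\end{center}
In the last equations of (\emph{cat}) and (\emph{mix}), $h$ is cut
against a member of the type of $g$. For a quantifier, ($\eta$) means
$\la f\cdot j_x\ra_x=f$ with $x$ not free in $f$. Equality in $\QL$ is
obtained by adding
\begin{center}
(\emph{ren})\qquad $f^x_t=f$, if $x$ is not free in the type of $f$.
\end{center}
An \emph{arrow} is an equivalence class of arrow terms. The objects of
both categories are the formulae, the arrows from $A$ to $B$ are those
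of type $\neg A,B$, and composition is cut.

These equations describe a polycategory with duals in which every
connective has its universal property. So $\&$ is a product, and with
$\otimes$, $\parr$, $1$ and $\bot$ the categories are star-autonomous
(see \cite{CS97} and \cite{S20}). The category $\QLW$ corresponds to the
fibred treatment of quantifiers in \cite{See89}. The equation
(\emph{ren}) is (\emph{ren}~2) of \cite{DP09} (Section 1.2), extended to
terms. It makes $\forall_x$ right adjoint to the inclusion of the
\emph{full} subcategory of formulae in which $x$ is not free, as in
\cite{DP09} (Section 1.4).

An arrow term made from some constituents by cut and mix determines a
forest, whose vertices are the constituents and whose edges are the
cuts. Without mix this forest is a tree. The following two facts hold in
$\QLW$.
\begin{itemize}
\item[(P0)] Arrow terms with the same forest are equal.
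\item[(P1)] $\la f_j\ra\cdot g=\la f_j\cdot g\ra$ and
$\la f_j\ra\mid g=\la f_j\mid g\ra$, provided the cut is not at $\neg H$
and the eigenvariable, if there is one, is not free in $g$.
\end{itemize}
For (P0), use (\emph{mix}) to move all the mixes outside the cuts, where
their order and bracketing are immaterial. In a tree of cuts, an
induction using (\emph{cat}) makes any chosen edge the last cut, so all
bracketings are equal. For (P1), by ($\eta$), (P0) and ($\beta$),
\[
\la f_j\ra\cdot g=\la(\la f_j\ra\cdot g)\cdot j\ra
=\la(\la f_j\ra\cdot j)\cdot g\ra=\la f_j\cdot g\ra,
\]
and the same computation works for mix.

\subsection{Cut elimination}

For an injection $j$ with $\Delta_j=A_1,\ldots,A_n$, and for
$f_i\!:\Gamma_i,A_i$, let $j(f_1,\ldots,f_n)$ be the result of cutting
$j$ with $f_1,\ldots,f_n$. These operations are the \emph{positive
rules}. In $j_t(f)$ the term $t$ is the \emph{witness}. A \emph{Gentzen
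term} is built from \emph{axioms}, which are identities on literals, by
positive rules, negative rules and mix. So Gentzen terms are the usual
cut-free derivations, which we picture with the conclusion at the
bottom.

The \emph{skeleton} of an arrow term is what remains when all the terms
and all the names of bound variables are erased in it, including those
inside formulae. Substitution does not change the skeleton.

\prop{Cut-Elimination Theorem}{For every arrow term $f$ we can compute a
Gentzen term $f^\circ$ with $f=f^\circ$ in $\QLW$, in such a way that
the skeleton of $f^\circ$ depends only on the skeleton of $f$.}

\dkz We have $j=j(\id,\ldots,\id)$ and
$\id_H=\la\id_H\cdot j\ra=\la j(\id,\ldots,\id)\ra$. So, by induction on
formulae, identities and injections are equal to Gentzen terms. It
remains to treat $f\cdot g$ for Gentzen terms $f$ and $g$. We use
induction on the number of nodes of the cut formula, and then on the
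total number of rules in $f$ and $g$, and we take the first case that
applies.

If $f$ or $g$ is an axiom, we drop it. If the last rule of $f$, or else
of $g$, does not introduce the cut formula, then by (P0) or (P1) we move
the cut to those premises of that rule in which the cut formula occurs.
Otherwise the cut is, up to order,
$\la f_j\ra\cdot k(g_1,\ldots,g_n)$. By (P0) and ($\beta$) this is equal
to the result of cutting the Gentzen term $f_k$ with $g_1,\ldots,g_n$,
and these cuts have smaller cut formulae. Which case applies, and the
skeleton that results, depend only on the skeleton. \kraj

\subsection{Graphs and witnessed graphs}

From now on $\Gamma$ is a constant-free type. Arrow terms of type
$\Gamma$ may still have constants in their cut formulae.

Every formula in a Gentzen term $f\!:\Gamma$ is an instance of a
subformula of $\Gamma$. So every axiom \emph{links} two leaves of
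$\Gamma$, and every rule except mix \emph{acts on} a node of $\Gamma$.
No node is acted on twice along a branch. No Gentzen term has a type
that is empty or consists of one literal, because it would have to end
in a mix with a premise of the empty type. Hence premises have fewer
nodes than conclusions, and a Gentzen term whose type consists of two
literals is an axiom.

To every $\forall$ node $n$ we assign a new symbol $y_n$, its
\emph{name}. \emph{Marked terms} are built like terms, from variables
and names. In describing $f$ we write $y_n$ for the eigenvariable of any
rule acting on $n$. Witnesses thereby become marked terms.

A \emph{slice} of $f$ is obtained by going up from the conclusion and
keeping only one premise of every $\&$ rule. The nodes that a slice acts
on or links form a resolution. Its links form its \emph{linking}
$\lambda$, which partitions the leaves of that resolution into pairs.
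Its witnesses give a function $\sigma$ from the $\exists$ nodes of that
resolution to marked terms. Different slices part at some $\&$ rule, and
so have different linkings. The \emph{graph} $Gf$ is the set of the
linkings $\lambda$ of the slices of $f$, and the \emph{witnessed graph}
$Wf$ is the set of the pairs $(\lambda,\sigma)$. The graph depends only
on the skeleton. A variable is free in $f$ iff it is free in $\Gamma$ or
occurs in $Wf$.

For sets $K_1$ and $K_2$ of linkings, or of pairs $(\lambda,\sigma)$, on
disjoint parts of a type, $K_1\times K_2$ is the set of all unions of a
member of $K_1$ with a member of $K_2$. Then $Wf$ arises from the
witnessed graphs of the premises of the last rule as follows. For
$\otimes$ and mix we take the product, and for $\&$ the union. For
$\exists$ we add the witness to every $\sigma$, for $\forall$ we replace
the eigenvariable by the name, and for $\parr$ and $\oplus$ nothing
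changes. None of these sets is empty, so $Wf$ and the last rule (with
its eigenvariable, or its division of the type) determine in turn the
witnessed graphs of the premises. The same holds for $G$.

\prop{Invariance Lemma for $\QLW$}{If Gentzen terms $f,g\!:\Gamma$ are
equal in $\QLW$, then $Wf=Wg$.}

\dkz We use the standard relational model, and the familiar device of
reading a derivation off its most generic points. Let $M$ be the algebra
of marked terms, and $C$ an infinite set of \emph{colours}. Put
$|L|=C$ for a literal $L$. Interpret both multiplicative connectives by
product, both additive connectives by disjoint union, $1$ and $\bot$ by
a singleton, and $0$ and $\top$ by the empty set. Put
$|\forall_xA|=|\exists_xA|=M\times|A|$. Then $|A|=|\neg A|=|A^x_t|$. The
set $|\Delta|$ of \emph{points} of a type $\Delta$ is the product of the
sets of its members.

For an arrow term $h\!:\Delta$ and a valuation $\rho$ of the variables
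in $M$, define $\den h_\rho\subseteq|\Delta|$ as follows. An identity is
the diagonal. An injection $j$ is the graph of the evident inclusion of
$|\Delta_j|$ into $|H|$; for $j_t$ this sends $a$ to $(t^\rho,a)$, where
$t^\rho$ is the value of $t$. Cut is composition of relations, and mix
is product. The set $\den{\la h_j\ra}_\rho$ is the union of the images
of the sets $\den{h_j}_\rho$ under these inclusions. For a quantifier,
$\den{\la h\ra_x}_\rho$ consists of the points $(p,(d,a))$ with
$(p,a)\in\den h_{\rho[x\mapsto d]}$.

By induction, $\den{h^x_t}_\rho=\den h_{\rho[x\mapsto t^\rho]}$, and
$\den h_\rho$ depends only on the values of the variables free in $h$.
The equations (\emph{cat}) and (\emph{mix}) hold for relations. The
equations ($\beta$) and ($\eta$) hold because $|H|$ is the disjoint
union of the images of the inclusions (one for each $d\in M$, in the
case of a quantifier). So $\den f_\rho=\den g_\rho$.

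A point of $\Gamma$ amounts to a resolution, with a colour for each of
its leaves and a value in $M$ for each of its quantifier nodes. By
induction on $f$, a point is in $\den f_\rho$ iff for some
$(\lambda,\sigma)\in Wf$ it has the resolution of $\lambda$, linked
leaves have the same colour, and each $\exists$ node $n$ has the value
of $\sigma(n)$. Here variables are evaluated by $\rho$, and each name
$y_m$ by the value of the node $m$.

Let $\rho$ send every variable to itself. Call a point generic when
every $\forall$ node $m$ has the value $y_m$ and no colour is used more
than twice. In a generic point of $\den f_\rho$, the pairs of equally
coloured leaves are $\lambda$, and the values of the $\exists$ nodes are
$\sigma$. Every member of $Wf$ arises in this way. So $\den f_\rho$
determines $Wf$. \kraj

We may therefore put $Wf=Wf^\circ$ and $Gf=Gf^\circ$ for every arrow
term $f\!:\Gamma$. Two witnessed graphs are \emph{neighbours} when they
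belong to Gentzen terms of type $\Gamma$ with the same skeleton. Let
$\approx$ be the transitive closure of this relation.

\prop{Invariance Lemma for $\QL$}{If $f,g\!:\Gamma$ are equal in $\QL$,
then $Wf\approx Wg$, and hence $Gf=Gg$.}

\dkz We pass from $f$ to $g$ by a series of replacements of a subterm
according to one of the equations. A replacement by an equation of
$\QLW$ preserves $W$. A replacement by (\emph{ren}) leads from $h$ to an
$h'$ with the same skeleton. Then $h^\circ$ and $h'^\circ$ have the same
skeleton, and so $Wh$ and $Wh'$ are neighbours. \kraj

\subsection{Invertibility}

The first lemma follows from ($\eta$) and cut elimination.

\prop{Invertibility Lemma for Negative Rules}{If a member of the type of
$f$ has a negative main symbol, then $f$ is equal in $\QLW$ to a Gentzen
term whose last rule introduces that member. Any variable not free in
$f$ may serve as the eigenvariable.}

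\prop{Invertibility Lemma for $\oplus$ and $\exists$}{Let $f\!:\Gamma$
be a Gentzen term and $H$ a member of $\Gamma$. Suppose either that $H$
is $A_1\oplus A_2$, every linking of $Gf$ has leaves in $A_i$, and $j$
is $j_i$; or that $H$ is existential, every $\sigma$ in $Wf$ gives its
root the same term $t$ without names, and $j$ is $j_t$. Then $f=j(f')$
in $\QLW$ for a Gentzen term $f'$.}

\dkz We use induction on $f$, which is not an axiom. If the last rule
introduces $H$, then it is the required rule. Otherwise $H$ occurs in
one premise, or in both premises of a $\&$ rule, and these premises
satisfy the hypothesis with the same $j$. If the last rule has an
eigenvariable, we take it not to occur in $t$. We apply the induction
hypothesis, and move the cut with $j$ below the last rule by (P0) or
(P1). \kraj

The lemma for $\otimes$ and mix is needed for both categories. Let $K$
be $W$ or $G$. Equality is taken in $\QLW$ if $K$ is $W$, and in $\QL$
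if $K$ is $G$. In both cases equal arrow terms have the same $K$. A type
is \emph{$K$-coherent} when, conversely, arrow terms of that type with
the same $K$ are equal.

A \emph{reduct} of $\Gamma$ is obtained by one or more steps, each of
which either deletes a member, or replaces a member by what stands for
it in a premise of a rule introducing it. A reduct has fewer nodes than
$\Gamma$. It is plain if $\Gamma$ is, because its resolutions extend to
resolutions of $\Gamma$.

A \emph{splitting} $*$ of $\Gamma$ has two \emph{sides} $\Gamma_1$ and
$\Gamma_2$, and is of one of two kinds. A mix splitting is a partition
of $\Gamma$ into two nonempty parts. A $\otimes$ splitting \emph{opens}
a member $A\otimes B$ of $\Gamma$, puts $A$ in $\Gamma_1$ and $B$ in
$\Gamma_2$, and distributes the other members between the sides. For
$f_1\!:\Gamma_1$ and $f_2\!:\Gamma_2$, we write $f_1*f_2$ for the result
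of mix or of the $\otimes$ rule respectively. We say that $Kf$
\emph{splits along} $*$ when $Kf=K_1\times K_2$, where all the links,
$\exists$ nodes and names in $K_i$ belong to $\Gamma_i$.

\prop{Invertibility Lemma for $\otimes$ and Mix}{Suppose that all the
reducts of $\Gamma$ are $K$-coherent, that $f\!:\Gamma$ is a Gentzen
term, and that $Kf$ splits along $*$. Then $*$ is a $\otimes$ splitting
or mix is present, and $f=f_1*f_2$ for some Gentzen terms
$f_1\!:\Gamma_1$ and $f_2\!:\Gamma_2$.}

\dkz Note that the conclusion implies $Kf_i=K_i$, by invariance. We use
induction on $f$. It is not an axiom, since the link of an axiom would
join the two sides.

Suppose that the last rule $r$ of $f$ is neither a $\otimes$ rule nor
mix. It introduces a member of one side, say $\Gamma_1$. For each
premise $f^l$ of $r$, the set $Kf^l$ splits along the induced splitting,
with the same second side $\Gamma_2$ and the same second factor $K_2$.
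By the induction hypothesis, $f^l=f^l_1*f^l_2$ with $Kf^l_2=K_2$.

If $r$ is a $\&$ rule, then $f^1_2=f^2_2$, because the reduct $\Gamma_2$
is $K$-coherent. If $r$ has an eigenvariable $x$, chosen not free in
$f$, then $x$ is not free in $\Gamma_2$. When $K$ is $W$, the variable
$x$ does not occur in $K_2$ either, so it is not free in $f^1_2$. When
$K$ is $G$, we remove it from $f^1_2$ by (\emph{ren}). In all cases we
can now move $*$ below $r$ by (P0) or (P1).

Suppose next that $f$ is $g'*'g''$, for a splitting $*'$ with sides
$\Gamma'$ and $\Gamma''$. Then $Kg'$ is the projection of
$K_1\times K_2$ to $\Gamma'$, and so it is the product of its
projections to the two sides of $*$. Hence, if $\Gamma'$ meets both
sides of $*$, then $Kg'$ splits along the induced splitting of
$\Gamma'$. (This is a $\otimes$ splitting if the formula opened by $*$
is a member of $\Gamma'$, and a mix splitting otherwise.) In that case
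we decompose $g'$ by the induction hypothesis. We do the same with
$g''$.

Now $f$ is equal to an arrow term made by cuts, and by mixes if mix is
present, from the injections of the opened formulae and from Gentzen
terms each of which lies on one side of $*$. If $*'$ opens a formula
that $*$ does not open, then both components of that formula lie on the
same side of $*$, and we count its injection on that side. So in the
forest of this arrow term the two sides are connected only through the
injection of the formula opened by $*$, if there is one.

Without mix the forest is a tree. Then $*$ must be a $\otimes$
splitting, and removing its injection leaves one tree on each side. So,
with or without mix, (P0) allows us to assemble each side separately and
to apply $*$ last. Cut elimination turns the two sides into Gentzen
terms. \kraj

\subsection{Proof of $\QLW$ Coherence}

\prop{$\QLW$ Coherence}{Arrow terms $f$ and $g$ of the same
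constant-free type are equal in $\QLW$ iff $Wf=Wg$.}

\dkz One direction is invariance. For the other we use induction on the
number of nodes of the type, and we may take $f$ and $g$ to be Gentzen
terms. If $g$ is an axiom, then $f$ is the same axiom. Otherwise $Wf$,
being $Wg$, satisfies the hypothesis of the invertibility lemma for the
last rule of $g$. (The witness of a last rule contains no names, and
reducts are $W$-coherent by the induction hypothesis.) So we may assume
that $f$ and $g$ end with the same rule, with the same witness,
eigenvariable or splitting. Corresponding premises then have the same
type and the same witnessed graph, and they are equal by the induction
hypothesis. \kraj

\section{Coherence of $\QL$}

\subsection{Change of witnesses}

A Gentzen term of type $\Gamma$ is given by its skeleton and a
\emph{filling} of that skeleton. This is an assignment $w$ of marked
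terms to the $\exists$ rules of the skeleton such that
\begin{itemize}
\item[(\emph{a})] with these witnesses, the two literals of every axiom
are negations of each other;
\item[(\emph{b})] a name $y_n$ occurs in $w(r)$ only if a rule acting on
$n$ stands below $r$.
\end{itemize}
Every such assignment gives a Gentzen term. Indeed, the conclusion of a
$\forall$ rule contains only free variables of $\Gamma$, and
eigenvariables and witnesses of lower rules, so (\emph{b}) yields the
proviso for the eigenvariable.

We use a form of the anti-unification of \cite{P70}. A pair of marked
terms is a \emph{clash} when they are not the same variable or name and
do not begin with the same function symbol. Let $c$ assign to every
clash a term without names. Extend $c$ to all pairs by putting
$c(v,v)=v$ for a variable or name $v$, and
\[
c(\phi(s_1,\ldots,s_m),\phi(t_1,\ldots,t_m))
=\phi(c(s_1,t_1),\ldots,c(s_m,t_m)).
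\]
We apply $c$ to assignments pointwise. Induction on terms gives the
following.
\begin{itemize}
\item[(C1)] If two assignments satisfy an equation between terms, then
so does the result of applying $c$ to them.
\item[(C2)] A name occurs in $c(s,t)$ only if it occurs both in $s$ and
in $t$.
\end{itemize}

\prop{Rewitnessing Lemma}{Gentzen terms of type $\Gamma$ with the same
skeleton are equal in $\QL$.}

\dkz Let $w$ and $w'$ be the two fillings, and let $c$ assign a new
variable $z_{s,t}$ to each clash $(s,t)$ met in comparing them. By (C1)
and (C2), $c(w,w')$ is a filling. By symmetry it suffices to show that
its Gentzen term is equal to that of $w$. We reach $w$ by substituting
$s$ for $z_{s,t}$, one variable at a time.

The variable $z=z_{s,t}$ occurs only in the witnesses of rules $r$ such
that $s$ is a subterm of $w(r)$. Let $N$ be the set of nodes whose names
occur in $s$. Consider the maximal subderivations that have below them
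rules acting on all the nodes of $N$; if $N$ is empty, this is the whole
derivation. These subderivations are disjoint. By (\emph{b}) for $w$,
they contain all the rules in whose witnesses $z$ occurs. So $z$ is not
free in their types. They contain no rule acting on a node of $N$, so
substituting $s$ in them causes no capture. Hence the substitution is
achieved by one application of (\emph{ren}) to each of them. \kraj

\subsection{$\QL$ Coherence}

\prop{$\QL$ Coherence}{Arrow terms $f$ and $g$ of the same constant-free
type are equal in $\QL$ iff $Wf\approx Wg$. This relation is decidable.}

\dkz One direction is invariance. Conversely, Gentzen terms with the
same skeleton are equal by the Rewitnessing Lemma, and Gentzen terms
with the same witnessed graph are equal by $\QLW$ Coherence. A chain of
neighbours is an alternation of steps of these two kinds.

Since premises have fewer nodes than conclusions, only finitely many
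skeletons of Gentzen terms fit the type $\Gamma$, and we can list them.
Call two of them \emph{adjacent} when they have fillings with the same
witnessed graph. By what we have just proved, $f=g$ iff the skeletons of
$f^\circ$ and $g^\circ$ are joined by a path of adjacent skeletons.

It remains to decide adjacency. We check that the two skeletons have the
same graph, and introduce an unknown for each of their $\exists$ rules.
We write down the equations expressing (\emph{a}) for both skeletons,
and we equate two unknowns whenever their rules act on the same node in
slices with the same linking. Names and free variables of $\Gamma$ are
treated as constants. The skeletons are adjacent iff this system has a
solution satisfying (\emph{b}). If the system is solvable, then it has a
computable most general unifier, whose remaining unknowns we read as new
variables. A name that occurs in the value of an unknown under this
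unifier occurs there under every solution. So it suffices to test
(\emph{b}) on the most general unifier. \kraj

\subsection{Coherence for plain types}

We now come to the theorem in which witnesses disappear altogether.

\prop{Plain Coherence}{Arrow terms $f$ and $g$ of the same plain type
are equal in $\QL$ iff $Gf=Gg$.}

\dkz One direction is invariance. For the other, we must allow the two
types to differ in their terms, since two derivations may introduce the
same quantifier with different witnesses. We prove the following by
induction on the number of nodes of a plain type $\Gamma$.
\begin{itemize}
\item[($\dagger$)] Let $\alpha_0$ and $\alpha_1$ be substitutions of
terms for the free variables of $\Gamma$, and let
$f_0\!:\Gamma\alpha_0$ and $f_1\!:\Gamma\alpha_1$ be Gentzen terms with
$Gf_0=Gf_1$. Then $f_0$ and $f_1$ are equal in $\QL$ to two Gentzen
terms with the same skeleton.
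\end{itemize}
With identity substitutions, ($\dagger$) and the Rewitnessing Lemma give
the theorem. In particular, the induction hypothesis makes all the
reducts of $\Gamma\alpha_0$ and $\Gamma\alpha_1$ $G$-coherent.

If one of $f_0$ and $f_1$ is an axiom, then so is the other, and we are
done. Otherwise it suffices to make them end with a \emph{common rule}.
By this we mean the same rule acting on the same node, or mix, with the
same choice of component, eigenvariable or splitting, but possibly with
different witnesses. Corresponding premises then have the same graph,
and their types are instances of one plain type with fewer nodes. (For
an $\exists$ rule with witnesses $t_0$ and $t_1$, free the bound
variable, chosen new, and let $\alpha_i$ send it to $t_i$.) So the
induction hypothesis applies to the premises.

Suppose one of $f_0$ and $f_1$ ends with a rule other than $\exists$.
The hypothesis of the invertibility lemma for that rule concerns only
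the graph, with $K$ being $G$ in the case of $\otimes$ and mix. So the
other Gentzen term can be made to end with the same rule. If both end
with $\exists$ rules acting on the same node, we already have a common
rule.

There remains the case where they end with $\exists$ rules acting on
different nodes. These two nodes are roots, and so belong to every
resolution. Since $\Gamma$ is plain, it has no guarded $\&$ node.

Suppose $f_0$ contains a $\&$ rule, and take one with no $\&$ rule below
it. This rule belongs to every slice. Let $F$ be the member of $\Gamma$
containing the node it acts on. That node is not guarded, so the main
symbol of $F$ is negative or $\oplus$. In the latter case the node lies
in one component of $F$, and every linking has leaves in that component.
In either case, an invertibility lemma makes both $f_0$ and $f_1$ end
with a common rule introducing $F$.

Suppose finally that $f_0$ contains no $\&$ rule. Then the graph has a
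single linking $\lambda$, and $f_1$ has no $\&$ rule either. Let
$Wf_i=\{(\lambda,\sigma_i)\}$, so that $\sigma_i$ is the filling of
$f_i$. For a clash $(s,t)$, let $c(s,t)$ be $s$ with every name replaced
by one fixed variable. Then $c(s,t)=s$ for all pairs in which $s$ has no
names, and so $c(\alpha_0,\alpha_1)=\alpha_0$.

Put $\sigma=c(\sigma_0,\sigma_1)$. Both $(\alpha_0,\sigma_0)$ and
$(\alpha_1,\sigma_1)$ satisfy the equations that the links of $\lambda$
impose on the terms of $\Gamma$. By (C1), so does $(\alpha_0,\sigma)$.
By (C2), $\sigma$ satisfies (\emph{b}) in both skeletons. So we have
Gentzen terms $h_0$ and $h_1$, both of type $\Gamma\alpha_0$, such that
$h_i$ has the skeleton of $f_i$ and $Wh_i=\{(\lambda,\sigma)\}$. Then
$f_0=h_0$ by the Rewitnessing Lemma, and $h_0=h_1$ by $\QLW$ Coherence.
As $h_1$ and $f_1$ have the same skeleton, ($\dagger$) is proved. \kraj

\subsection{The multiplicative fragment and the constants}

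Gentzen terms of type $\Gamma$ contain only connectives that occur in
$\Gamma$, and the relation $\approx$ is defined through these Gentzen
terms alone. So cut elimination and $\QL$ Coherence give the following.

\prop{Conservativity Theorem}{If a fragment is enlarged by further
connectives or constants, then its arrows of any constant-free type in
$\QL$ correspond bijectively to the arrows of that type in the enlarged
category.}

The next theorem compares $\QL$ with the categories of \cite{DP09},
whose notation we use in the proof. It relies on the main result of that
paper (Sections 2.7 and 3.2): arrow terms of the same type are equal in
$\QPNN$, or in $\QMPNN$, iff they have the same Kelly-Mac Lane graph.

\prop{Embedding Theorem}{Take no function symbols, and any fragment
containing $\otimes$ and $\parr$. The full subcategory of $\QL$ on the
constant-free formulae without additives is equivalent to $\QPNN$ if mix
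is absent, and to $\QMPNN$ if mix is present.}

\dkz Define $F$ on formulae by reading $\wedge$ and $\vee$ as $\otimes$
and $\parr$, and $\neg$ as our defined negation. This reaches every
object of the subcategory. Send each primitive arrow term to the evident
Gentzen term with the same linking, composition to cut, and renaming to
substitution. Send the operations $\wedge$, $\vee$, $\forall_x$ and
$\exists_x$ on arrow terms to a positive rule followed by the dual
negative rule.

Then the only linking in $GFf$ is the Kelly-Mac Lane graph of $f$. Only
composition needs comment. In the model of Section 1.4, replace $M$ by a
singleton. An arrow term of a multiplicative constant-free type then
denotes the set of colourings that are constant on its links. The
composite of two such relations is the set of colourings that are
constant on the ends of the paths formed by the two linkings, and these
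paths define composition of Kelly-Mac Lane graphs. Since all the types
in question are plain, Plain Coherence and the result just quoted show
that $F$ is a well-defined faithful functor.

To prove fullness, let $[\Gamma]$ be the universal closure of the
$\vee$-disjunction of the members of $\Gamma$. We claim that for every
Gentzen term $h\!:\Gamma$ and every $X$ there is an arrow
$X\vdash X\wedge[\Gamma]$ of $\QPNN$, or $\QMPNN$, whose graph consists
of the identity on $X$ and the linking of $h$. For an axiom we have
$\Delta^\forall$. For a rule, the induction hypothesis takes us to
$X\wedge[\Gamma']$ or $X\wedge([\Gamma']\wedge[\Gamma''])$, where
$\Gamma'$ and $\Gamma''$ are the premises. From the closed second
conjunct we derive $[\Gamma]$ by instantiating with $\iota^\forall$,
imitating the rule, and generalizing with $\gamma^\forall$ and
$\forall_x$.

Up to associativity, commutativity and change of bound variables, the
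$\parr$ rule needs nothing, the $\otimes$ rule needs $d$ twice, mix
needs $m$, and the $\exists$ rule needs a renaming of $\iota^\exists$.
For the $\forall$ rule we generalize on the eigenvariable and apply
$\check\theta^{\forall_x\rightarrow}$. All these arrows have graphs that
match corresponding leaves, and the claim follows.

For $\Gamma=\neg A,B$ we take $X=A$ and continue with
\[
A\wedge[\Gamma]\vdash A\wedge(\neg A\vee B)\vdash
(A\wedge\neg A)\vee B\vdash B.
\]
Here we use $\iota^\forall$, $d$ and $\check\Sigma$, and the
isomorphisms of \cite{DP09} (Section 2.6) between a formula and its
negation normal form. The resulting arrow has the linking of $h$, and so
$F$ sends it to $h$ by Plain Coherence. \kraj

The concluding section of \cite{DP09} asks for a notion of free
star-autonomous category with quantifiers into which $\QPNN$ embeds
fully and faithfully. If we take for this the category $\QL$ of the
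fragment with $\otimes$, $\parr$, $1$ and $\bot$, then the Embedding
Theorem provides the embedding. It remains full and faithful when finite
products are added.

\section{Limits of coherence in $\QL$}

In this part the fragment contains $\oplus$ and $\&$. A type is
\emph{additive} when it is constant-free and consists of two formulae
without $\otimes$ and $\parr$. A resolution of an additive type has two
leaves. So in a Gentzen term of such a type every slice is a single
branch ending in a single link, and mix does not occur.

\subsection{Two arrows with the same graph}

For distinct free variables $a$ and $b$, consider the type
\[
\exists_x((\neg Rx\oplus\neg S)\with(\neg Pxb\oplus\neg S)),\quad
\exists_u((Ru\oplus S)\with(Pau\oplus S)).
\]
We describe a graph with four linkings $\lambda_{ik}$, where $i$ selects
a component of the left $\&$ and $k$ a component of the right $\&$. The
linking $\lambda_{11}$ joins $\neg Rx$ with $Ru$, and $\lambda_{22}$
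joins $\neg Pxb$ with $Pau$. The linkings $\lambda_{12}$ and
$\lambda_{21}$ join the occurrences of $\neg S$ and $S$ in the selected
components.

Two Gentzen terms have this graph. Reading upwards, $f$ takes $a$ for
$x$ and applies the left $\&$ rule. It then takes $a$ for $u$ if $i=1$,
and $b$ if $i=2$, and applies the right $\&$ rule. The Gentzen term $g$
takes $b$ for $u$ and applies the right $\&$ rule. It then takes $b$ for
$x$ if $k=1$, and $a$ if $k=2$, and applies the left $\&$ rule. Both
finish with $\oplus$ rules and axioms.

Consider any Gentzen term with this graph. If its lowest $\&$ rule is
the left one, then $x$ has the same witness in all the slices, and
$\lambda_{22}$ forces this witness to be $a$. If it is the right one,
then in the same way $u$ has the witness $b$ in all the slices. In
$\lambda_{11}$ the witnesses of $x$ and $u$ coincide, so they are $a$ in
the first case and $b$ in the second. This common witness is part of the
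witnessed graph, and we have just seen that it is determined by the
skeleton. It is therefore invariant under $\approx$. Hence $f\neq g$ in
$\QL$, although $Gf=Gg$.

\subsection{The complexity of equality}

Let $\varphi$ be a conjunctive normal form in Boolean variables
$1,\ldots,n$, for $n\geq1$, in which every clause is nonempty and
mentions no variable twice. Its \emph{solution graph} has as vertices
the assignments $\omega\in\{0,1\}^n$ that satisfy $\varphi$. Two of them
are joined when they differ at exactly one variable.

\prop{Representation Theorem}{From $\varphi$ one can construct in
polynomial time an additive type $\Gamma_\varphi$, without $\forall$ and
without function symbols, such that all the arrows of this type have the
same graph, and these arrows of $\QL$ correspond bijectively to the
connected components of the solution graph of $\varphi$.}

\dkz Fix distinct variables $a$ and $b$. For a clause $e$ of length $m$,
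take new variables $z_{e,1},\ldots,z_{e,m-1}$, and let $z_{e,0}$ be $a$
and $z_{e,m}$ be $b$. With the $l$-th literal of $e$ associate the
equation $z_{e,l-1}=z_{e,l}$. Let $\bb z$ list all the new variables.
These are the unknowns, while $a$ and $b$ stay fixed. A set of these
equations is solvable iff it omits at least one equation of every
clause, and then it has a solution with values in $\{a,b\}$.

Let $E(v,\varepsilon)$ consist of the equations of the literals made
false by giving the Boolean variable $v$ the value $\varepsilon$, and
let $E(\omega)$ be the union of the sets $E(v,\omega_v)$. Then
$E(\omega)$ is solvable iff $\omega$ satisfies $\varphi$. If $\omega$
and $\omega'$ are joined in the solution graph, then
$E(\omega)\cup E(\omega')$ is solvable too. Indeed, a clause mentions
the changed variable at most once, so if all its equations were in the
union, they would all be in $E(\omega)$ or all in $E(\omega')$.

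Write $E(v,0)$ as one equation $\bb p^v_1=\bb p^v_2$ between sequences,
and $E(v,1)$ as $\bb q^v_1=\bb q^v_2$. Take distinct predicate letters
$P_v$, and sequences $\bb x$ and $\bb u$ of new variables of the lengths
of $\bb p^v_1$ and $\bb q^v_1$. Put
\begin{align*}
L_v&=\exists_{\bb x}(\neg P_v\,\bb z\,\bb x\,\bb q^v_1\with
\neg P_v\,\bb z\,\bb x\,\bb q^v_2),\\
R_v&=\exists_{\bb u}(P_v\,\bb z\,\bb p^v_1\,\bb u\with
P_v\,\bb z\,\bb p^v_2\,\bb u),\\
\Gamma_\varphi&=\exists_{\bb z}(L_1\with\ldots\with L_n),\quad
\exists_{\bb z}(R_1\oplus\ldots\oplus R_n).
\end{align*}

Let $f\!:\Gamma_\varphi$ be a Gentzen term. Every choice of components
of the $\&$ nodes is followed by a slice, and linked leaves have the
same predicate letter. So $f$ has exactly $4n$ branches $(v,i,k)$, where
$(v,i,k)$ links the $i$-th literal of $L_v$ with the $k$-th literal of
$R_v$. In particular, $Gf$ does not depend on $f$.

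One of the two blocks $\exists_{\bb z}$ is introduced entirely below the
lowest $\&$ rule, so it has the same witnesses $\zeta$ on all the
branches. The axioms force the other block to have the witnesses $\zeta$
too. On the branch $(v,i,k)$ they also force the witnesses of $\bb x$
and $\bb u$ to be $\bb p^v_k\zeta$ and $\bb q^v_i\zeta$. Thus $Wf$ and
$\zeta=\zeta(f)$ determine each other.

The four branches with index $v$ first part at a rule acting on the $\&$
node of $L_v$ or on that of $R_v$. Put $\omega_v=0$ in the first case
and $\omega_v=1$ in the second. The assignment $\omega=\omega(f)$
depends only on the skeleton of $f$. If $\omega_v=0$, then the block
$\exists_{\bb x}$ of $L_v$ is introduced on the common part of the four
branches, and so $\bb p^v_1\zeta=\bb p^v_2\zeta$. If $\omega_v=1$, we
obtain in the same way $\bb q^v_1\zeta=\bb q^v_2\zeta$. So $\zeta(f)$
solves $E(\omega(f))$, and $\omega(f)$ satisfies $\varphi$.

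Conversely, for every $\omega$ and every solution $\zeta$ of
$E(\omega)$, there is a Gentzen term $f_{\omega,\zeta}$ with these data,
whose skeleton depends only on $\omega$. Reading upwards, we take
$\zeta$ for both blocks $\exists_{\bb z}$, apply the outer $\&$ rules,
and then select $R_v$ opposite $L_v$. If $\omega_v=0$, we take
$\bb p^v_1\zeta$ for $\bb x$, apply the $\&$ rule of $L_v$, take
$\bb q^v_i\zeta$ for $\bb u$ in its $i$-th premise, and apply the $\&$
rule of $R_v$. If $\omega_v=1$, we proceed symmetrically, starting with
$R_v$.

Send $f$ to the component of $\omega(f)$. Gentzen terms with the same
skeleton have the same $\omega$. If $Wf=Wg$, then one $\zeta$ solves
both $E(\omega(f))$ and $E(\omega(g))$. It then solves $E(\omega)$ for
every $\omega$ that agrees at each variable with $\omega(f)$ or
$\omega(g)$. So we can pass from $\omega(f)$ to $\omega(g)$ in the
solution graph by changing one variable at a time. By $\QL$ Coherence,
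our map is well defined on arrows. It is surjective because of the
Gentzen terms $f_{\omega,\zeta}$.

For injectivity, $f=f_{\omega(f),\zeta(f)}$ by $\QLW$ Coherence, and the
arrow $f_{\omega,\zeta}$ does not depend on $\zeta$ by the Rewitnessing
Lemma. If $\omega$ and $\omega'$ are joined, take a common solution
$\zeta$ of $E(\omega)$ and $E(\omega')$. Then $f_{\omega,\zeta}$ and
$f_{\omega',\zeta}$ have the same witnessed graph, and so they are
equal. \kraj

\prop{Complexity Theorem}{Equality in $\QL$ of Gentzen terms of additive
type is PSPACE-complete. It remains so for Gentzen terms with the same
graph that contain neither $\forall$ nor function symbols.}

\dkz It is proved in \cite{GKMP09} that the following problem is
PSPACE-complete: given a conjunctive normal form with at most three
literals in each clause and two satisfying assignments, decide whether
they lie in the same component of the solution graph. We may delete
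repeated literals and tautologous clauses. From each of the two
assignments $\omega$ we compute in polynomial time a solution $\zeta$
with values in $\{a,b\}$, and the Gentzen term $f_{\omega,\zeta}$. By
the preceding proof, the two Gentzen terms are equal iff the assignments
lie in the same component. This gives hardness.

For an additive type with $N$ nodes, a skeleton has at most $N^2$
branches, since different branches have different links, and each branch
has at most $N$ rules. The test for adjacency of Section 2.2 then takes
polynomial time. Indeed, a most general unifier can be computed in
polynomial time as a directed acyclic graph \cite{PW78}, and
(\emph{b}) is a question about reachability in it. So a path of adjacent
skeletons can be guessed step by step in polynomial space.
Nondeterministic polynomial space is PSPACE \cite{Sav70}. \kraj

For additive types, $Wf$ is read off a Gentzen term $f$ in polynomial
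time, so equality of such Gentzen terms in $\QLW$ is easy to decide. The
difficulty is created by the single equation (\emph{ren}), which in the
multiplicative fragment is what makes witnesses superfluous.

\section{Concluding remarks}

We have allowed propositional constants inside derivations, but not in
their types. For types with constants we have no criterion of equality.
By \cite{HH16}, the problem is then PSPACE-hard even without quantifiers
and additives.

Plainness is a sufficient condition for coherence with respect to
graphs, and we do not claim that it is necessary. The type of Section
3.1 has two $\exists$ nodes neither of which is in the scope of the
other, and also two such guarded $\&$ nodes. We do not know whether
every failure of coherence requires a pair of the second kind in some
resolution, as it requires a pair of the first kind.

Finally, when multiplicative and additive connectives occur together,
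the skeletons met in Section 2.2 may be exponentially large. Equality is
then decidable and PSPACE-hard, but we have not determined its exact
complexity.

\end{document}
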